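# Packing after ETH: sublinear exponents without fatness, and tight separator bounds for counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimality of separator-based algorithms for planar and geometric problems rested on the Exponential Time Hypothesis (ETH), whose refutation was announced in October 2026. We prove two results about what remains.

First, fatness is not needed to beat brute force. In any fixed dimension, the $k$-packings among $n$ semialgebraic objects of constant complexity can be counted in time $k^{O(k)}n^{O(k/\sqrt{\log k})}$.

Second, #3-SAT of size $N$ reduces to counting problems on $d$-dimensional grids of cross-section $O(N/\sqrt{\log N})$, where classical reductions need $\Theta(N)$. Hence, unless the new SAT exponent can be improved, the classical lower bounds hold for counting with no loss. This covers the square-root bound for planar problems, the treewidth bound, and both fatness trade-offs of Kisfaludi-Bak, Marx and van der Zanden.

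## 1. Introduction

### Previous results

A *$k$-packing* is a set of $k$ pairwise disjoint objects from a given family of $n$ objects in $\mathbb R^d$. The family has *stabbing number* at most $\alpha$ if, for every ball of any radius $\rho$, the objects of diameter in $[\rho/2,\rho)$ inside the ball can be pierced by $\alpha^d$ points.

For similarly sized objects, Kisfaludi-Bak, Marx and van der Zanden [1] solve packing in times
$$2^{O(n^{1-1/d}\alpha)}\qquad\text{and}\qquad n^{O(k^{1-1/d}\alpha)}.\tag{1}$$
For $d\ge3$ they show under ETH that the first exponent is optimal, and that the second is optimal up to a factor $\log k$. Similar ETH-tight bounds were known for planar problems, fat objects, and constraint satisfaction problems (CSPs) on grids [2, 3].

When $\alpha\ge k^{1/d}$, the second bound is no better than brute force. We know of no earlier $f(k)n^{o(k)}$ algorithm without a fatness assumption, even for segments in $\mathbb R^3$.

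Preprints by OpenAI [4] and Claude [5] now refute ETH. For 3-CNF formulas of size $N$ (variables plus clauses), the best announced bound is $2^{O(N/\sqrt{\log N})}$, even for counting. The optimality of (1) is therefore open again.

The Satisfiability Hypothesis recovers the old lower bounds up to a factor $n^{\varepsilon}$ in the exponent [6]. One can also assume that the new exponent is optimal:

> **Hypothesis H.** For some $c>0$, no deterministic algorithm solves #3-SAT of size $N$ in time $O(2^{cN/\sqrt{\log N}})$.

This follows from Li's hypothesis with logarithmic exponent $1/2$, which is reported as open in [6]. Even under H, the classical reductions lose a factor $\sqrt{\log n}$ in the exponent. For fixed $k$ they give nothing, since they output instances of size $2^{\Omega(N/k)}$.

### New results

**Theorem 1.** Fix $d$ and a bound on description complexity. Given the intersection graph of $n$ nonempty semialgebraic sets in $\mathbb R^d$, their $k$-packings can be counted deterministically in time $k^{O(k)}n^{O(k/\sqrt{\log k})}$.

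No assumption is made on fatness, size, convexity or connectivity. Theorem 8 extends this to every Boolean combination of fixed semialgebraic relations. This covers cliques, induced subgraphs and order-type patterns.

An *$(s,t)$-grid instance* is a binary CSP whose variables are placed at points of $[s]^d$, at most $t$ per point. Each constraint involves variables at equal or adjacent points. This is a CSP on the blown-up cube of [1], and its cross-section is $ts^{d-1}$.

**Theorem 2.** Fix $d\ge2$ and $\varepsilon>0$. Let $\varphi$ be a 3-CNF formula of size $N$, and put $w=N/\sqrt{\log N}$. In both cases below, $\#\varphi$ can be computed deterministically from the solution counts of $2^{O(N^{1-\delta})}$ many $(O(s),O(t))$-grid instances.

- **(a)** $N^\varepsilon\le s\le N$ and $ts^{d-1}\ge w$. The instances have bounded degree and bounded domains, and each is built in polynomial time.
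- **(b)** $s\ge t^\varepsilon$, and $N$ is sufficiently large in terms of $s$. The domain size and construction time of each instance are $2^{O(w/(ts^{d-1}))}$.

Here $\delta>0$ and the hidden constants depend only on $d$ and $\varepsilon$.

**Theorem 3.** Under H, none of the following algorithms exists, for any function $f$.

1. A $2^{o(\sqrt n)}$ algorithm for planar #3-SAT of size $n$, or a $2^{o(\mathrm{treewidth})}n^{O(1)}$ algorithm for #3-SAT.
2. An $f(s)n^{o(s^{d-1})}$ algorithm counting the solutions of $(s,1)$-grid instances with domain size $n$, for fixed $d\ge2$.
3. A $2^{o(n^{1-1/d+\lambda})}$ algorithm counting $k$-packings of similarly sized objects with stabbing number $O(n^\lambda)$.
4. An $f(k)n^{o(k^{1-1/d+\lambda})}$ algorithm counting $k$-packings of similarly sized objects with stabbing number $O(k^\lambda)$.

In parts 3 and 4, either $d\ge3$ and $0\le\lambda<1/d$ are fixed, or $d=2$ and $\lambda=0$.

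Both bounds in (1) also hold for counting (Section 7), so parts 3 and 4 are tight. Part 4 has no $\log k$ loss.

**Scope.** Theorems 1 and 2 are unconditional, and no proof here relies on [4, 5]. Theorem 3 concerns counting only, because the reduction uses cancellation. Its objects are unions of segments, whereas [1] uses boxes. We do not improve the running time for 3-SAT, or for $k$-Clique in general graphs.

**Method and credit.** The basic strategy comes from [4], as described by Dias and Lima [7]. One deforms the instance along a curve so that it splits at many points, expands in graded "modes", and interpolates.

We implement this strategy with an explicit Padé construction, inspired by low-degree approximations of parity [8]. The key feature of our splitting lemma is that its output is again a network of small gates, with evenly distributed boundaries. This lets us use it as a reduction. Theorem 1 also needs a sparsification step based on VC-dimension.

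## 2. Networks

A *piece* consists of gates and wires. A wire either joins two distinct gates, or is *dangling* and meets only one gate. Each wire carries a bit. Each gate has a function from the bits on its wires to $\mathbb F_p$, and its *arity* is its number of wires.

The *size* of a piece is the sum of its arities. Its *value* is the product of the gate functions, summed over all assignments to the non-dangling wires. The value is thus a function of the dangling bits. A *network* is a piece without dangling wires. Any subset of the gates of a piece is again a piece.

**From CSPs to networks.** Consider a CSP with $k$ constraints of bounded arity and domain size $n\ge2$. Variables in no constraint contribute a known factor, so remove them. Duplicate each constraint, and make each copy a gate.

For each variable, arrange the gates containing it in a path, and join consecutive gates by $\lceil\log_2n\rceil$ wires. A gate has value 1 if its wires consistently encode a satisfying tuple, and value 0 otherwise. This network has size $O(k\log n)$ and arities $O(\log n)$. Its value is the number of solutions modulo $p$.

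If the size is at most $M$, there are at most $2^M$ solutions. By Chinese remaindering, it suffices to find the value for $O(M)$ primes $p\in(M^3,M^4]$.

**Simple gates.** A gate with function $f$ is *$b$-simple* if:

- $f$ can be evaluated in time $2^{O(b)}$; and
- in time $b^{O(1)}$ one can construct a Boolean circuit $\Psi$ of size at most $b^\kappa$ with $f(x)\equiv\#\{y:\Psi(x,y)=1\}\pmod p$.

Here $\kappa$ is a sufficiently large absolute integer constant.

## 3. Deforming the antipodal map

Let $h,u\ge1$ and let $p>\max(2,h)$ be prime. Put
$$I=\{0,1\}^h\times\{0,\dots,u-1\},\qquad m=|I|=2^hu,\qquad z_\tau=1-T/\tau\quad(\tau\in[h]).$$
Write $\bar c$ for the bitwise complement of $c\in\{0,1\}^h$.

**Lemma 4.** In time polynomial in $m$ and $\log p$ one can compute a matrix $Q(T)\in\mathbb F_p[T]^{I\times I}$, with entries of degree at most $2u$, such that:

1. $(Q(0)\xi)_{\bar c,i}=\xi_{c,i}$ for every vector $\xi$.
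2. For each $\tau\in[h]$ and $e\in\{0,1\}$, the submatrix with rows $c_\tau=e$ and columns $c_\tau\ne e$ factors as
$$A\cdot\operatorname{diag}\big(z_\tau^{\omega(\mu)}\big)_\mu\cdot B.$$
The index $\mu$ ranges over $m/2$ *modes*. Exactly $2^{h-1}$ modes have each *weight* $\omega(\mu)\in\{0,\dots,u-1\}$. The matrices $A,B$ have entries of degree at most $3u$ and are computed in the same time.

*Proof.* For a power series $g=\sum_ng_ny^n$ with $g_0=1$, define $u\times u$ matrices
$$\mathsf T(g)_{ij}=g_{i-j},\qquad \mathsf H(g)_{ij}=g_{u+i-j},\qquad \Gamma(g)=\mathsf H(g)\mathsf T(g^{-1}).$$
Here $0\le i,j<u$, and $g_n=0$ for $n<0$. Multiplication by $g$ modulo $y^{2u}$ has diagonal blocks $\mathsf T(g)$, lower-left block $\mathsf H(g)$, and zero upper-right block. So $\mathsf T$ is multiplicative and $\mathsf H(gf)=\mathsf H(g)\mathsf T(f)+\mathsf T(g)\mathsf H(f)$. Therefore
$$\Gamma(gf)-\Gamma(g)=\mathsf T(g)\,\mathsf H(f)\,\mathsf T((gf)^{-1}).\tag{2}$$

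The series $\sqrt{1-y}=\sum_na_ny^n$ is defined because $p$ is odd. We claim that $\Gamma_0=\Gamma(\sqrt{1-y})$ is invertible. Otherwise there are polynomials $P$ and $R\ne0$, of degree less than $u$, with $R\sqrt{1-y}\equiv P\pmod{y^{2u}}$. Then $(1-y)R^2-P^2$ is divisible by $y^{2u}$ and has degree less than $2u$, so it is zero. This is impossible, since $(1-y)R^2$ has odd degree.

For $\chi\in\{0,1\}^h$ of Hamming weight $|\chi|$, put
$$g_\chi=(1-y)^{-\lfloor|\chi|/2\rfloor}\prod_{\tau:\chi_\tau=1}\sqrt{1-z_\tau y},\qquad Q_\chi=\mathrm{Id}-2\Gamma_0^{-1}\Gamma(g_\chi).$$
The coefficient of $y^n$ in $g_\chi^{\pm1}$ has degree at most $n$ in $T$. Hence $\Gamma(g_\chi)_{ij}$ has degree at most $u+i-j<2u$. Define $Q$ by its $u\times u$ blocks:
$$Q_{c,c'}=2^{-h}\sum_\chi(-1)^{\chi\cdot(c+c')}Q_\chi.$$
At $T=0$, the series $g_\chi$ equals $1$ for even $|\chi|$ and $\sqrt{1-y}$ for odd $|\chi|$. So $Q_\chi(0)=(-1)^{|\chi|}\mathrm{Id}$, which proves part 1.

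For part 2, fix $\tau$ and write $z=z_\tau$. If $\chi_\tau=0$, let $\chi'$ be $\chi$ with that bit set to 1. For $c_\tau\ne c'_\tau$ we have
$$Q_{c,c'}=2^{-h}\sum_{\chi:\chi_\tau=0}(-1)^{\chi\cdot c}(Q_\chi-Q_{\chi'})(-1)^{\chi\cdot c'}.\tag{3}$$
There are two possibilities for $f=g_{\chi'}/g_\chi$.

- If $f=\sqrt{1-zy}$, then $f_n=a_nz^n$. So row $i$ of $\mathsf H(f)$ is divisible by $z^i$.
- If $f=\sqrt{1-zy}/(1-y)$, then $f_n-f_{n-1}=a_nz^n$. So for $i\ge1$, row $i$ minus row $i-1$ is divisible by $z^i$.

In both cases $\mathsf H(f)=U\operatorname{diag}(1,z,\dots,z^{u-1})V$, with $U$ constant and $V$ of degree at most $2u$. Substitute this into (2), and then into (3). This gives the factorization, with modes $(\chi,i)$ of weight $i$. ∎

## 4. The splitting lemma

Put $C=128$.

**Lemma 5.** Let $r\ge4$ be a power of two, and suppose
$$h\ge r^2,\qquad r^{2h}\le b\le M/r^{2h},\qquad M^3<p\le2^b.$$
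Let $\mathcal P$ be a piece with size at most $M$, arities at most $b$, and $X$ dangling wires. Then its value is a linear combination of the values of $M^{O(M/b)}$ pieces with the same dangling wires. Each of these is partitioned into $r$ parts such that:

1. at most $CM/\sqrt h$ wires join different parts;
2. each part, as a piece, has size at most $CM/r$ and at most $X/r+CM/\sqrt h$ dangling wires;
3. each gate is a gate of $\mathcal P$, or is $b$-simple with arity at most $b$.

The terms and their coefficients can be listed in time $M^{O(1)}$ per term.

*Proof.* **Step 1: positions.** Let $G=(\mathbb F_2^{\log_2r})^h$, so $|G|=r^h$. Assign each gate a position in $G$, so that each position receives size at most $M/|G|+b\le2M/|G|$ and at most $X/|G|+b$ dangling wires.

To do this, sort the gates by arity and deal them out in rounds, one to each position, padding the last round with empty items. The sizes then differ by at most $b$. Within each round, give the gates with more dangling wires to the positions that currently have fewer. These totals then also differ by at most $b$.

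**Step 2: bundles.** Put $u=\lfloor b/(3\cdot2^h)\rfloor$ and $m=2^hu$. Then $u\ge h^2$ and $b/6\le m\le b/3$. Let $\Delta$ be the least multiple of $m|G|$ that is at least $2M/|G|$. Then $\Delta\le3M/|G|$.

Orient the non-dangling wires arbitrarily. Add dummy wires until each position has exactly $\Delta$ tails and $\Delta$ heads. A dummy wire joins two new unary gates that force its bit to be 0, so it does not change the value.

By König's theorem, the bipartite multigraph of tail and head positions splits into $\Delta$ perfect matchings. Allot $\Delta/|G|$ matchings to each position, and subdivide their wires by equality gates at that position. Every ordered pair of positions now has exactly $2\Delta/|G|$ wires. The number of non-dangling wires is $W=2\Delta|G|\le6M$.

For $a\in G$ and $c\in\{0,1\}^h$, write $ca=(c_1a_1,\dots,c_ha_h)$. A *bundle of type $(x,a)\in G^2$* consists, for every $c$, of $u$ wires from position $x+ca$ to position $x+\bar ca$.

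Taking one bundle of each type uses every ordered pair of positions exactly $m$ times. Indeed, the pair determines $a$, and each $c$ then determines $x$. Since $m$ divides $2\Delta/|G|$, the wires can be partitioned into $W/m$ bundles.

Within a bundle, index both the tails and the heads by $I$. Do this so that an end indexed $(c,i)$ is at position $x+ca$, and tail $(c,i)$ is joined to head $(\bar c,i)$.

**Step 3: interpolation.** Cut each wire of each bundle in two. Call the tail bits $\xi$ and the head bits $\eta$. Attach these $2m$ wires to a new gate with function
$$D_T(\xi,\eta)=\prod_{v\in I}\operatorname{eq}\big((Q(T)\xi)_v,\eta_v\big),\qquad \operatorname{eq}(x,y)=xy+(1-x)(1-y).$$
By Lemma 4, $D_0$ restores the original wires. So, for each assignment to the dangling bits, the new value is a polynomial $Z(T)$ of degree at most $2uW$, and $Z(0)$ is the value of $\mathcal P$.

Put $E=\lfloor2uW/h\rfloor$. Since $h(E+1)>2uW$, Hermite interpolation gives
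$$Z(0)=\sum_{\tau=1}^h\sum_{j=0}^E\gamma_{\tau,j}\,[z_\tau^j]Z,\tag{4}$$
with efficiently computable constants $\gamma_{\tau,j}$ independent of $Z$.

**Step 4: splitting each bundle.** Fix $\tau$ and write $z=z_\tau$. For $e\in\{0,1\}$, let $\xi^e,\eta^e$ be the bits whose index has $c_\tau=e$. Let $Q^{ee}$ be the corresponding diagonal block, and let $A^e,B^e$ be the factors from Lemma 4. With one indeterminate $Y_\mu$ per mode, put
$$\Pi^e(Y)=\prod_{v=(c,i):\,c_\tau=e}\operatorname{eq}\big((Q^{ee}\xi^e+A^eY)_v,\eta_v\big).$$
Then $D_T$ is obtained by substituting $Y_\mu=z^{\omega(\mu)}(B^e\xi^{1-e})_\mu$ into $\Pi^e$, for both $e$, and multiplying. Expanding into monomials gives
$$D_T=\sum_{\nu=(\nu^0,\nu^1)}z^{\omega(\nu)}J^0_\nu J^1_\nu,\qquad J^e_\nu=\big([Y^{\nu^e}]\Pi^e\big)\cdot(B^{1-e}\xi^e)^{\nu^{1-e}}.\tag{5}$$
Here $\nu$ ranges over the vectors in $\mathbb N^m$ with sum at most $m$, and $\omega(\nu)=\sum_\mu\nu_\mu\omega(\mu)$. The function $J^e_\nu$ depends only on $\xi^e,\eta^e$ and $z$.

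Let $R(j)$ be the number of such vectors with $\omega(\nu)=j$. A *profile* $\mathbf j$ assigns to each bundle $\mathcal B$ an integer $j_{\mathcal B}\ge0$ with $R(j_{\mathcal B})>0$, subject to $|\mathbf j|=\sum_{\mathcal B}j_{\mathcal B}\le E$.

Given a profile, replace each gate $D_T$ by two gates $J^0,J^1$, joined by $\lceil\log_2R(j_{\mathcal B})\rceil$ *link wires*. These wires carry the lexicographic rank of a vector $\nu$ of weight $j_{\mathcal B}$. Gate $J^e$ returns $J^e_\nu$, or 0 if the rank is invalid. Let $Z_{\tau,\mathbf j}(z)$ be the value of the resulting piece. By (5),
$$Z\equiv\sum_{\mathbf j}z^{|\mathbf j|}Z_{\tau,\mathbf j}(z)\pmod{z^{E+1}}.$$
Each $Z_{\tau,\mathbf j}$ has degree at most $6uW<p$. Its coefficients are therefore fixed linear combinations of its values at $z=0,\dots,6uW$. Together with (4), this writes $Z(0)$ as a linear combination of at most
$$h(6uW+1)(E+1)^{W/m}=M^{O(M/b)}$$
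values of pieces over $\mathbb F_p$.

**Step 5: counting wires.** A bundle has $2^h$ modes of each weight. The coordinates of $\nu$ of weight 0 have at most $(m+1)^{2^h}$ choices. For every $\theta>0$, the number of choices of the other coordinates with total weight $j$ is at most
$$\exp(\theta j)\prod_{i\ge1}\big(1-\exp(-\theta i)\big)^{-2^h}\le\exp\Big(\theta j+\frac{2^h\pi^2}{6\theta}\Big).$$
Optimizing $\theta$ gives $\log_2R(j)\le2^h\log_2(m+1)+4\sqrt{2^hj}$. By Cauchy–Schwarz, the total number of link wires is at most
$$\frac Wu(h+\log_2u+2)+4\sqrt{2^h\cdot\frac Wm\cdot E}\;\le\;\frac{7W}{\sqrt h}\;\le\;\frac{42M}{\sqrt h}.$$

Partition the positioned gates by the $\tau$-th coordinate of their position. For a bundle of type $(x,a)$, put $J^e$ in part $x_\tau+ea_\tau$. Only link wires can then join different parts, which proves part 1.

Each position has $4\Delta$ non-dangling wire ends. Each such wire has its other end at a $J$-gate in the same part. So a part has size at most
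$$\frac{|G|}r\Big(8\Delta+\frac{2M}{|G|}\Big)+\frac{84M}{\sqrt h}\le\frac{110M}r.$$
It has at most $X/r+b|G|+42M/\sqrt h\le X/r+43M/\sqrt h$ dangling wires. This proves part 2.

**Step 6: the new gates are simple.** Since $R(j)\le\binom{2m}m\le4^m$, each $J$-gate has arity at most $3m\le b$. Dynamic programming over partial sums and partial weights recovers $\nu$ from its rank in polynomial time. Multiplying out $\Pi^e$ evaluates the gate in time $2^{O(b)}$.

For the circuit, a witness selects one term from each affine factor of $\Pi^e$, together with an integer in $[0,p)$. The circuit checks that the selected monomials multiply to $Y^{\nu^e}$. It then multiplies their coefficients by the second factor of $J^e_\nu$ in (5), and checks that the integer is below the least nonnegative residue of the product. The number of accepted witnesses is $J^e_\nu$ modulo $p$. ∎

## 5. Algorithms

**Proposition 6.** Let $2\le K\le\sqrt M$ and $M^3<p\le M^5$. Suppose a network has size at most $M$, arities at most $M/K$, and gates that can be evaluated in time $2^{O(M/K)}$. Then its value can be computed in time $2^{O(M/\sqrt{\log K})}$.

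*Proof.* Put $r=2C=256$, $b=M/K$ and $h=\lfloor(\log_2K)/32\rfloor$. Then $r^{2h}\le\sqrt K\le b$. If $h<r^2$, then $K$ is bounded and brute force suffices.

Otherwise, recurse on networks with a size bound $M'\le M$. If $M'<M/\sqrt K$, use brute force. If not, then $M'\ge br^{2h}$ and Lemma 5 applies. For each term and each assignment to the wires between parts, evaluate the $r$ parts recursively and multiply.

This makes $2^{O(M'/\sqrt h)}$ calls with size bound $M'/2$, because $b\ge\sqrt M$ makes the number of terms negligible. The exponents form a geometric series with sum $O(M/\sqrt h)$. ∎

Apply this to the network of Section 2, with $K=\sqrt k$.

**Corollary 7.** The solutions of a CSP with at most $k$ constraints of bounded arity and domain size $n$ can be counted in time $n^{O(k/\sqrt{\log k})}$.

On bounded-degree expanders this is $n^{o(\mathrm{treewidth})}$, which Marx [9] conjectured to be impossible. We regard Corollary 7 as an extension of [4, 5]. Koana, Kumabe and Nederlof [10] give a version for $N$ Boolean variables and scopes of size at most $N^{9/10}$.

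Packing has $\binom k2$ constraints, so Corollary 7 does not apply directly. The next proof reduces their number to $O(k)$.

**Theorem 8.** Fix finitely many relations on $\mathbb R^D$, each defined by a Boolean combination of integer polynomial inequalities. Let $\Phi(x_1,\dots,x_k)$ be a Boolean formula whose atoms apply these relations to the variables. Let $V_1,\dots,V_k\subset\mathbb R^D$ have size at most $n$. Given the truth tables of the relations on these points, the tuples in $V_1\times\dots\times V_k$ satisfying $\Phi$ can be counted in time
$$k^{O(k)}\big(|\Phi|+n^{O(k/\sqrt{\log k})}\big).$$

*Proof.* We use two standard facts about $j\ge v$ polynomials of bounded degree in $v$ real variables. They have at most $(O(j/v))^v$ sign patterns [11]. If their coefficients are bounded integers, these patterns can be listed in time $j^{O(v)}$ [12].

Let $\mathcal A$ be the set of all $k^{O(1)}$ possible atoms. Let $S\subseteq\{0,1\}^{\mathcal A}$ be the set of truth vectors realized by points of $\mathbb R^{Dk}$. We can list $S$ in time $k^{O(k)}$.

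Call $J\subseteq\mathcal A$ *shattered* if the restrictions of the vectors in $S$ to $J$ give all of $\{0,1\}^J$. Each atom is determined by the signs of $O(1)$ polynomials. So a shattered set with $|J|\ge Dk$ satisfies
$$2^{|J|}\le\big(O(|J|/(Dk))\big)^{Dk}.$$
Hence all shattered sets have size at most $ck$, for a constant $c$.

Next we use the familiar linear-algebra proof of the Sauer–Shelah lemma. If $|J|>ck$, some pattern $\eta\in\{0,1\}^J$ is missing. Then
$$\prod_{a\in J}(y_a-1+\eta_a)=0\qquad\text{for all }y\in S.$$
On $S$, this expresses $\prod_{a\in J}y_a$ through monomials of lower degree. By induction there are rational numbers $\gamma_J$ with
$$\Phi(y)=\sum_{|J|\le ck}\gamma_J\prod_{a\in J}y_a\qquad(y\in S).$$
There are $k^{O(k)}$ such monomials, so Gaussian elimination finds the $\gamma_J$ in time $k^{O(k)}$.

Sum this identity over $V_1\times\dots\times V_k$. Each monomial sums to the number of solutions of a CSP with at most $ck$ constraints of bounded arity. Corollary 7 computes that number. ∎

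**Proof of Theorem 1.** An object of bounded description complexity is specified by boundedly many real parameters. By Tarski–Seidenberg, disjointness is a fixed semialgebraic relation on these parameters. The intersection graph supplies its truth table. Apply Theorem 8 to the conjunction of all $\binom k2$ disjointness atoms, and divide by $k!$. ∎

## 6. Compressing #3-SAT into a grid

A *layout* of a multigraph maps its vertices to points of $[s]^d$, and its edges to grid walks joining their ends. Its *load* is the maximum, over grid points, of the number of vertices and walk visits there. A *column* is a grid line in direction $d$. The following routing facts are in the spirit of the wiring theorems of [1, 2].

**Lemma 9.**

1. Suppose a multiset of terminal pairs in $[s]^d$ has at most $\ell$ terminals in each column. Then the pairs can be joined by walks with load $O(\ell)$.
2. A layout in $[s]^d$ of load $t$ yields a layout in $[qs]^d$ of load $O(\lceil t/q^{d-1}\rceil)$, for every integer $q\ge1$.

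Both constructions take polynomial time.

*Proof.* (1) Greedily divide the pairs into $O(\ell)$ classes, each inducing a partial permutation of the columns. Extend each to a permutation of $[s]^{d-1}$. Every such permutation is a product of $2d-3$ permutations, each changing only one fixed coordinate [1, Section 4]. Call these factors *phases*.

In each phase, a pair moves along a line shared with at most $s-1$ other pairs of its class. Greedily colour the class with $(2d-3)s$ colours, so that pairs sharing a line in the same phase get different colours.

Route each pair along its first column to the height given by its colour modulo $s$. Then follow the phases at that height, and finish along the last column. Each class contributes load $O(d^2)$.

(2) Replace each point by a block $[q]^d$. The *diagonal* $\{y:\sum_iy_i\equiv0\pmod q\}$ of a block meets each axis-parallel line of the block exactly once. Spread the vertices evenly over the diagonal of their block.

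For each old grid edge, spread the walk steps across it evenly over the diagonal. Realize each step by a straight segment between corresponding diagonal points of the two blocks. Finally, make the required connections inside each block using part 1. Each stage has load $O(\lceil t/q^{d-1}\rceil)$. ∎

Let $\beta\ge2C$ be a fixed power of two. Put $r=\beta^d$ and $M_i=M(C/r)^i$.

**Lemma 10.** Suppose the numerical hypotheses of Lemma 5 hold for each of $M_0,\dots,M_L$. Then the value of a network with size at most $M$ and arities at most $b$ is a linear combination of the values of $M^{O(C^LM/b)}$ networks with the following properties.

1. There are nested partitions into $r^i$ *level-$i$ pieces*, for $0\le i\le L$. Each level-$i$ piece has size at most $M_i$ and at most $X_i=2rM_i/\sqrt h$ dangling wires. All new gates are $b$-simple with arity at most $b$.
2. For $L'\le L$ and $\sigma=\beta^{L'}$, the multigraph of level-$L'$ pieces and the wires between them has a layout in $[\sigma]^d$, with one piece per point and load
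$$O\Big(1+L'+\frac M{\sqrt h\,\sigma^{d-1}}\Big).$$

*Proof.* Apply Lemma 5 recursively to all parts, and multiply out the linear combinations. The bound on the number of terms follows from $\sum_{i<L}r^iM_i=O(C^LM)$. The bound on dangling wires follows by induction from
$$X_i/r+CM_i/\sqrt h\le2CM_i/\sqrt h=X_{i+1}.$$

For the layout, give each level-$i$ piece a subcube of side $\sigma/\beta^i$, divided among its $\beta^d$ children. Give each of its dangling wires a *port* in that subcube, spreading the ports evenly over the columns. The number of these ports per column is at most
$$\ell_i=\Big\lceil\frac{X_i}{(\sigma/\beta^i)^{d-1}}\Big\rceil\le1+\frac{2rM}{\sqrt h\,\sigma^{d-1}}\Big(\frac C\beta\Big)^i.$$

Inside the subcube of a piece at level $i<L'$, join the two ports of each wire between its children. Also join each of its own ports to the corresponding port of a child. A column contains at most $\ell_i+\beta\ell_{i+1}$ terminals, so Lemma 9 gives load $O(\ell_i+\ell_{i+1})$. Sum over $i$, using $C/\beta\le1/2$. ∎

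**Proof of Theorem 2.** We may assume $N$ is large. Convert $\varphi$ to a network with bounded arities and size at most $M=\Theta(N)$. Fix a prime $p\in(M^3,M^4]$.

In each case we choose $\beta$, $L$ and $b=N^{\Theta(1)}$ with $M_L\ge b^2$. We then take the largest $h$ with $r^{2h}\le b$. Thus $h=\Theta(\log N)$, $M/\sqrt h=\Theta(w)$, and Lemma 10 applies. It remains to turn each resulting network into a grid instance whose solution count equals its value modulo $p$.

**(a)** We may assume $\varepsilon\le1/(2d)$. Put $\beta=C^{8\kappa}$ and $b=N^{\varepsilon/(4\kappa)}$. Choose $L'=L$ so that $\sigma=\beta^L\in(N^\varepsilon/\beta,N^\varepsilon]$. Then $M_L\ge M/\sigma^d\ge b^2$ and $C^L\le\sqrt b$. So there are $2^{O(N\log N/\sqrt b)}$ networks.

Replace every gate by its counting circuit, with bounded fan-in and fan-out, and force the output to be 1. Make each circuit node a CSP variable whose values are the legal assignments to its incident wires. Impose consistency along circuit wires and network wires. This binary CSP has bounded degree, bounded domains, and the required solution count modulo $p$.

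The number of variables and constraints arising from one level-$L$ piece is
$$O(M_Lb^\kappa)=O(N^{1+\varepsilon/2}/\sigma^d)=O(w/\sigma^{d-1}).$$
Place them all at the point of that piece. By Lemma 10, the constraint graph then has a layout in $[\sigma]^d$ of load $O(w/\sigma^{d-1})$.

Apply Lemma 9(2) with $q=\lceil s/\sigma\rceil$. The new layout has side at most $2s$ and load $O(1+w/s^{d-1})=O(t)$. Along the walk of each constraint, insert copies of one of its variables, linked by equalities. Impose the constraint on the last copy. This preserves the solution count and gives the required grid instance.

**(b)** Put $a=\lceil1/\varepsilon\rceil$, $\beta=C^{a+1}$ and $b=N^{1/4}$. Choose $L'$ so that $\sigma=\beta^{L'}\in[s,\beta s)$, and put $L=(a+1)L'$. Then $C^L=\sigma$. For $N$ large in terms of $s$, we have $M_L\ge b^2$, and there are at most $2^{N^{0.8}}$ networks.

Put $\ell=w/(t\sigma^{d-1})$. Each level-$L'$ piece contains $R=\sigma^{da}\ge t$ level-$L$ pieces, which we call *leaves*. We have
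$$M_L/\sqrt h=O\big(w/(R\sigma^{d-1})\big)=O(\ell t/R).$$
So a leaf has $O(\ell t/R)$ dangling wires. Proposition 6, with $K=\sqrt{M_L}$, tabulates its value on all assignments to these wires in time $2^{O(\ell)}$.

At each grid point, divide the leaves evenly into $t$ groups. Each group has $O(\ell)$ dangling wire ends and becomes one CSP variable. For each assignment to these ends, multiply the table entries of the group's leaves to get a residue $j\in\{0,\dots,p-1\}$. Put $j$ copies of that assignment in the variable's domain.

Use the layout from Lemma 10, giving a one-point walk to each wire between leaves at the same point. Every point is visited $O(t\ell)$ times. Introduce one bit per visit, and pack the bits at each point into $t$ further variables of $O(\ell)$ bits each.

Require equality of consecutive bits along every wire, including its two ends. These are unary or binary constraints between variables at equal or adjacent points. The result is a $(\sigma,2t)$-grid instance with domain size $2^{O(\ell)}$ and the required solution count modulo $p$. ∎

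## 7. Lower bounds

**Lemma 11.** Let $d\ge3$, or let $d=2$ and $t=1$. Consider an $(s,t)$-grid instance with $k$ variables and $n$ variable–value pairs. In polynomial time one can construct at most $n$ similarly sized objects in $\mathbb R^d$, with stabbing number $O(t^{1/d})$, whose $k$-packings correspond bijectively to its solutions.

*Proof.* Delete the values that violate unary constraints. Give each variable a *centre* within distance $1/10$ of its grid point. Give each pair of values forbidden by a constraint its own *conflict point*, within distance 2 of both centres.

The object of a variable–value pair is the union of the segments from its centre to its conflict points. Add one private segment from the centre, of length between $1/5$ and $1/4$.

For $d\ge3$, choose rational endpoints greedily so that no four are coplanar. Segments then meet only at common endpoints. For $d=2$ and $t=1$, put each conflict point in the interior of the common side of the unit squares around its two grid points.

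In both cases, two objects meet exactly when they belong to the same variable or form a forbidden pair. This gives the bijection. All diameters lie in $[1/5,4]$. The objects inside a ball of bounded radius are pierced by the $O(t)$ centres in that ball. ∎

For instances of bounded degree and bounded domains, each object is a union of $O(1)$ segments.

**Proof of Theorem 3.** We show that each hypothetical algorithm solves #3-SAT in time $O(2^{cw})$ for every $c>0$. The number of instances in Theorem 2 is $2^{o(w)}$, so only the time per instance matters. When $t=1$, merge the $O(1)$ variables at each grid point into one.

*Part 1.* Use Theorem 2(a) with $d=2$, $t=1$ and $s=\lceil w\rceil$. Encode each variable and constraint by a constant-size 3-CNF formula, preserving the number of solutions. The natural drawing has $O(s^2)$ crossings. Remove them with the constant-size crossover gadget that preserves solution counts [13]. The resulting planar formula has size $O(w^2)$, and hence treewidth $O(w)$.

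*Part 2.* Use Theorem 2(b) with $t=1$ and a large constant $s$. The domain size is $n=2^{O(w/s^{d-1})}$, with a hidden constant independent of $s$. Taking $s$ large makes both the construction time and the time $f(O(s))\,n^{o(s^{d-1})}$ at most $O(2^{cw/2})$.

*Parts 3 and 4.* For an integer $v$, put
$$t=\lceil v^{d\lambda}\rceil,\qquad s=\lceil v^{1/d-\lambda}\rceil.$$
Then $ts^d=\Theta(v)$, $t^{1/d}=\Theta(v^\lambda)$ and $ts^{d-1}=\Theta(v^{1-1/d+\lambda})$. After applying Lemma 11, add $v$ far-apart unit segments and increase $k$ by $v$. This preserves the count and ensures $n,k\ge v$.

For part 3, take the least $v$ with $v^{1-1/d+\lambda}\ge w$. Since $\lambda<1/d$, we have $s=N^{\Omega(1)}$, so Theorem 2(a) applies. We obtain $n=\Theta(v)$ objects with stabbing number $O(n^\lambda)$. The hypothetical algorithm then takes time $2^{o(w)}$.

For part 4, let $v$ be a large constant. Theorem 2(b) applies with $\varepsilon=1/d-\lambda$. We obtain $k=\Theta(v)$, stabbing number $O(k^\lambda)$, and
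$$\log n=O\big(w/k^{1-1/d+\lambda}\big).$$
The hidden constants are independent of $v$, so we conclude as in part 2. ∎

**The upper bounds (1) hold for counting.** The first algorithm of [1] branches over the independent subsets of a separator of the whole family. It therefore counts packings of each size in the same time.

For the second bound, scale the largest diameter to 1. Assign each object to a grid cell of side 2 that it meets. A packing has $O(\alpha^d)$ objects per cell. Put $P=\lceil k^{1/d}/\alpha\rceil$. For $0\le j<P$, let *wall $j$* consist of the cells with some index congruent to $j$ modulo $P$.

Every $k$-packing has a first wall containing at most $dk/P$ of its objects. Enumerate this wall and those objects. The remaining cells form non-interacting cubes of side $P-1$, which we sweep slab by slab using dynamic programming. A slab contains $O(\alpha^d(P-1)^{d-1})=O(k^{1-1/d}\alpha)$ chosen objects.

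Also record the total number of chosen objects and the number on each wall, so that each packing is counted only at its first such wall. This costs a factor $k^{O(P)}$, and the total time is $n^{O(k^{1-1/d}\alpha)}$.

Whether Theorem 3 also holds for the decision problems remains open.
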